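\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Dispersion on product cones and the conjugate radius]
{Dispersive estimates on product cones and the conjugate radius of the link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

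\begin{abstract}
We study when the Schr\"odinger flow on a product cone of dimension $n\ge3$ decays from $L^1$ to $L^\infty$ at the Euclidean rate, with no weights and no projection onto eigenspaces of the link. If $n=3$, or if the link is real-analytic, we prove that this happens if and only if the conjugate radius of the link is at least $\pi$. For smooth links in any dimension, the same condition is equivalent to the estimate with an arbitrarily small power loss. When the condition is violated, the loss has exponent at least $\frac14$ and every $L^{p'}\to L^p$ estimate with $p>2$ fails. The small loss cannot be removed: for each $n\ge4$ we construct a nonpositively curved cone over a smooth link on which the dispersive estimate is false.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a closed, connected, smooth Riemannian manifold $(X,h)$ of dimension $n-1\ge2$. The product cone with link $X$ is $C(X)=\R^+\times X$, equipped with the metric $dr^2+r^2h$. On it we consider the scale-invariant operators
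\[
H=-\partial_r^2-\frac{n-1}{r}\partial_r+\frac{1}{r^2}\big((d+iA)^*(d+iA)+V_0\big),
\]
where $A$ is a smooth real one-form and $V_0$ is a smooth real function on $X$. We assume that
\[
P=(d+iA)^*(d+iA)+V_0+\frac{(n-2)^2}{4}
\]
is strictly positive on $L^2(X)$, write $\nu_0$ for the lowest eigenvalue of $\sqrt P$, and use the Friedrichs extension of $H$. The main example is $H=-\Delta_{C(X)}$, for which $\nu_0=\frac{n-2}2$. Our aim is to decide for which links one has
\begin{equation}\label{disp}
\|e^{-itH}\|_{L^1(C(X))\to L^\infty(C(X))}\le C|t|^{-\frac n2},\qquad t\ne0.
\end{equation}
If $K_t$ is the kernel of $e^{-itH}$, then
\[
\mathcal D(z)=\sup_{x,y\in X}|t|^{\frac n2}|K_t(r,x;r',y)|,\qquad z=\frac{rr'}{2|t|},
\]
depends only on $z$, and \eqref{disp} says that $\mathcal D$ is bounded.

Estimates such as \eqref{disp} are the usual source of Strichartz inequalities \cite{KT} and a basic tool in nonlinear stability problems. For decaying potentials on $\R^n$ there is an extensive theory going back to Journ\'e--Soffer--Sogge \cite{JSS}, for which we refer to the survey \cite{Schlag}. On curved spaces, geodesics may refocus. Hassell--Wunsch \cite{HW} observed that this can destroy the pointwise bound, although Strichartz estimates survive on cones over arbitrary links \cite{ZZ}.

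Analysis on product cones rests on the functional calculus of Cheeger and Cheeger--Taylor \cite{Ch,CT}. Ford \cite{Ford} used it to prove \eqref{disp} on all flat two-dimensional cones. Fanelli--Felli--Fontelos--Primo \cite{FFFP} treated the inverse-square potential on $\R^3$. For an arbitrary link and a decaying radial potential, Keeler--Marzuola \cite{KM} obtained weighted estimates on each eigenspace of the link separately, with constants that are not known to be summable.

The work closest to ours is that of Jia--Zhang and Taira. Let $\conj(X)\in(0,\infty]$ denote the conjugate radius of $X$, the least length of a geodesic segment whose endpoints are conjugate along it, and suppose $\nu_0\ge\frac{n-2}2$. Jia--Zhang \cite{JZ1} proved \eqref{disp} when $\conj(X)>\pi$, and they predicted generic failure when $\conj(X)<\pi$. Taira \cite{Taira} analyzed round spheres of radius $\varrho$, proving \eqref{disp} for $\varrho\ge1$ and disproving it for $\varrho<1$ with $\varrho^{-1}\notin2\mathbb N$. More recently, in a paper that also covers asymptotically conic manifolds, Jia--Zhang \cite{JZ2} showed that $\mathcal D(z)=O(z^{k/2})$ as $z\to\infty$, where $k$ is the largest multiplicity of a conjugate point within distance $\pi$. They also showed that conjugate points at distance exactly $\pi$ can be ignored under an admissibility condition, which says roughly that the focusing at time $\pi$ is uniform in all directions. This includes the unit sphere with any $V_0$ as above. These results leave open whether $\conj(X)\ge\pi$ is necessary for \eqref{disp}, and whether it is sufficient.

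Our main result answers both questions in dimension three, and for analytic links in all dimensions.

\begin{theorem}\label{main}
Suppose that $n=3$ or that $(X,h)$ is real-analytic, and let $\nu_0\ge\frac{n-2}2$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The dispersive estimate \eqref{disp} holds.
\item[(ii)] For some $t\neq0$ and some $p\in(2,\infty]$, the operator $e^{-itH}$ is bounded from $L^{p'}$ to $L^p$.
\item[(iii)] $\conj(X)\ge\pi$.
\end{enumerate}
\end{theorem}

\noindent The potentials $A$ and $V_0$ need only be smooth, and the condition on $\nu_0$ is itself necessary for (i); see Remark \ref{smallz}. Theorem \ref{main} follows from the next two theorems, which apply to every smooth link. The first makes no assumption on how geodesics focus at time $\pi$.

\begin{theorem}\label{upper}
Suppose that $\conj(X)\ge\pi$. Then for every $\ve>0$,
\[
\mathcal D(z)\le Cz^{\nu_0-\frac{n-2}2}\quad(z\le1),\qquad \mathcal D(z)\le C_\ve z^{\ve}\quad(z\ge1).
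\]
If $n=3$ or $(X,h)$ is real-analytic, one may take $\ve=0$.
\end{theorem}

\begin{theorem}\label{lower}
Suppose that $\conj(X)<\pi$, and let $k\ge1$ be the multiplicity of a conjugate pair along a geodesic of length $\conj(X)$. Then
\begin{equation}\label{lower_eqn}
\limsup_{z\to\infty}z^{-k/4}\,\mathcal D(z)>0.
\end{equation}
Moreover, $e^{-itH}$ is unbounded from $L^{p'}$ to $L^p$ for every $t\ne0$ and every $p\in(2,\infty]$.
\end{theorem}

\noindent Thus there is a gap: if $\mathcal D(z)=o(z^{1/4})$ at infinity, then $\mathcal D(z)=O(z^\ve)$ for all $\ve>0$. It is natural to expect that the $\ve$ in Theorem \ref{upper} is an artifact of the proof. Our last theorem shows that it is not.

\begin{theorem}\label{counter}
For every $n\ge4$ there is a smooth metric on $X=S^1\times S^{n-2}$, with sectional curvature at most $1$ and with $\conj(X)=\pi$, such that \eqref{disp} fails for $H=-\Delta_{C(X)}$.
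\end{theorem}

\noindent These cones have nonpositive sectional curvature, and hence no conjugate points. The failure comes from diffraction, by a mechanism resembling that of a Fresnel zone plate. In particular, for smooth links with $n\ge4$ the conjugate radius alone does not decide \eqref{disp} in the borderline case $\conj(X)=\pi$, and we do not give a criterion for that case.

We record two consequences. The first shows that \eqref{disp} fails on every Ricci-flat cone that is not flat.

\begin{cor}\label{rigid}
If $C(X)$ has nonnegative scalar curvature, then \eqref{disp} holds for $H=-\Delta_{C(X)}$ if and only if $C(X)$ is flat.
\end{cor}

\begin{cor}\label{wave}
Under the hypotheses of Theorem \ref{main}, suppose $\conj(X)\ge\pi$ and let $\varphi\in C_c^\infty(\R^+)$. Then for all $\lambda>0$ and $t\in\R$,
\[
\|\varphi(\sqrt H/\lambda)e^{-it\sqrt H}\|_{L^1\to L^\infty}\le C\lambda^n(1+\lambda|t|)^{-\frac{n-1}2}.
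\]
\end{cor}

To prove Theorem \ref{upper}, we reduce the kernel to oscillatory integrals in $n-2$ variables whose amplitudes vanish where their phases degenerate. That this vanishing can offset the degeneracy, as for damped oscillatory integrals \cite{CDMM}, and that the degeneracy is of first order along the flow, was observed in \cite{JZ2}. The new point is that the absence of conjugate points \emph{before} time $\pi$ makes a suitable generating function \emph{concave} up to time $\pi$. This concavity replaces any assumption on the structure of the caustic. It lets us integrate along rays, in the spirit of Bruna--Nagel--Wainger \cite{BNW}. Analyticity enters only through a Noetherian argument of the kind used for Bernstein inequalities in \cite{FY}. For Theorem \ref{counter}, there are precedents in the failure of damped Fourier decay for flat convex hypersurfaces \cite{CZ}, and in the use of a uniform boundedness argument against dispersive estimates for rough potentials \cite{GV}.

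\subsection{Outline of the Paper}
Section \ref{propagator} expresses $K_t$ through the wave group of the link. Section \ref{link} proves the concavity statement and derives the oscillatory integrals, which are estimated in Section \ref{oscillatory}. Section \ref{dispersive} contains the proofs of Theorem \ref{upper} and of \eqref{lower_eqn}, and deduces Theorem \ref{main} and Corollary \ref{rigid}. Theorem \ref{counter} is proved in Section \ref{smooth}. The $L^{p'}\to L^p$ statement of Theorem \ref{lower} uses a different technique and is placed in Appendix \ref{app:beams}. Appendix \ref{app:wave} proves Corollary \ref{wave}.

Throughout, we set
\[
m=n-2,\qquad D=-i\partial_s,\qquad \widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx,
\]
and we fix $\beta\in C^\infty(\R;[0,1])$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$.

\section{The Propagator on the Cone}\label{propagator}

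By taking adjoints, it suffices to consider $t>0$. Let $\varphi_j$ be an orthonormal basis of $L^2(X)$ with $\sqrt P\varphi_j=\nu_j\varphi_j$. Separation of variables and Weber's exponential integral give the well-known formula (see \cite[Section 2]{JZ1}, \cite[Appendix C]{KM}, and \cite{FFFP} for magnetic potentials)
\begin{equation}\label{kernel}
K_t(r,x;r',y)=\frac{e^{i(r^2+r'^2)/4t}}{i(2t)^{n/2}}\,z^{-\frac m2}B(z;x,y),
\end{equation}
where
\[
B(z;x,y)=\sum_{j}b(z,\nu_j)\varphi_j(x)\overline{\varphi_j(y)},\qquad b(z,\nu)=e^{-i\pi\nu/2}J_\nu(z).
\]
Hence $\mathcal D(z)=2^{-n/2}z^{-m/2}\|B(z)\|_\infty$, where $\|\cdot\|_\infty$ denotes the supremum of the kernel over $X\times X$.

The standard bound $\sum_{\nu_j\le\lambda}|\varphi_j(x)|^2\le C(1+\lambda)^{m+1}$ and the Cauchy--Schwarz inequality show that, for $L\ge1$,
\begin{equation}\label{weyl}
|g(\nu)|\le(1+\nu/L)^{-m-2}\quad\Longrightarrow\quad\|g(\sqrt P)\|_\infty\le CL^{m+1}.
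\end{equation}
Since $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$, it follows that
\begin{equation}\label{small}
\|B(z)\|_\infty\le Cz^{\nu_0},\qquad 0<z\le16.
\end{equation}

\begin{rmk}\label{smallz}
By the same bound and the power series of $J_\nu$, the kernel $z^{-\nu_0}B(z)$ converges uniformly, as $z\to0$, to a nonzero multiple of the projection onto the lowest eigenspace. So \eqref{disp} forces $\nu_0\ge m/2$.
\end{rmk}

For large $z$ we approximate $b(z,\cdot)$ by Fourier transforms of compactly supported functions. Define $f_z\in C_c^\infty((0,\pi))$ by
\[
f_z(s)=\beta(\sqrt z\sin s)\,e^{-iz\cos s},\qquad 0<s<\pi,
\]
and extend it by zero to $\R$.

\begin{lemma}\label{bessel}
Let $\chi\in C_c^\infty((-\frac\pi2,\frac{3\pi}2))$ equal $1$ near $[0,\pi]$. For $z\ge16$, $\nu\ge0$ and every $N$,
\begin{align}
|2\pi b(z,\nu)-\widehat f_z(\nu)|+|\widehat f_z(-\nu)|&\le C_Nz^{-\frac12}(1+\nu/\sqrt z)^{-N},\label{bessel1}\\
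\Big|2\pi b(z,\nu)-\int\chi(s)e^{-iz\cos s-i\nu s}\,ds\Big|&\le C_N(z+\nu)^{-N}.\label{bessel2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathscr C$ be the contour that rises vertically from $-\frac\pi2-i\infty$ to $-\frac\pi2$, follows the real axis to $\frac{3\pi}2$, and then descends vertically. Schl\"afli's integral \cite[\S6.2]{Watson} can be written as
\[
2\pi b(z,\nu)=\int_{\mathscr C}e^{i\Phi(s)}\,ds,\qquad\Phi(s)=-z\cos s-\nu s.
\]
On the vertical rays, $\sin s=-\cosh(\Im s)$ and $|e^{i\Phi}|\le e^{-z\sinh|\Im s|}$. Thus $w=\sqrt z\sin s$ is real on $\mathscr C$ and positive only on $(0,\pi)$. With $\mu=\nu/\sqrt z$, we have $\Phi'=\sqrt z(w-\mu)$ and $|(z^{-1/2}\partial_s)^jw|\le C(1+|w|)$.

Suppose that $g$ is a function on $\mathscr C$ which is constant near each closed vertical ray, that $(z^{-1/2}\partial_s)^jg=O(1)$ for all $j$, and that $|w-\mu|\ge c(1+|w|+|\mu|)$ on $\supp g$. Integration by parts produces no terms at the corners, and gives
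\begin{equation}\label{contour}
\Big|\int_{\mathscr C}e^{i\Phi}g\,ds\Big|\le C_N\int_{\supp g}(1+|w|+|\mu|)^{-N-2}|ds|\le C_N'z^{-\frac12}(1+|\mu|)^{-N}.
\end{equation}

The difference $2\pi b(z,\nu)-\widehat f_z(\nu)$ corresponds to $g=1-\beta(w)$, to which \eqref{contour} applies if $\mu\ge3$. If $0\le\mu\le3$, we apply it to $\beta(-w)$ instead. The remaining function $1-\beta(w)-\beta(-w)$ is supported in a set of length $O(z^{-1/2})$. For $\widehat f_z(-\nu)$ we take $g=\beta(w)$ and replace $\mu$ by $-\mu$. This proves \eqref{bessel1}.

For \eqref{bessel2} we take $g=1-\chi$. On its support $w\le-c\sqrt z$, so that $|w|+\mu\ge c\sqrt{z+\nu}$, and the first inequality in \eqref{contour} gives the claim.
\end{proof}

Let $U(s,x,y)$ be the kernel of $e^{-is\sqrt P}$. For any $\chi\in C_c^\infty(\R)$ and $z\in\R$, put
\[
B_\chi(z;x,y)=\int\chi(s)e^{-iz\cos s}U(s,x,y)\,ds.
\]
Integration by parts and \eqref{weyl} show that $\|B_\chi(z)\|_\infty\le C(1+|z|)^{m+1}$. Combining Lemma \ref{bessel} with \eqref{weyl}, we obtain for $z\ge16$, uniformly in $x$ and $y$,
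\begin{align}
2\pi B(z;x,y)&=\int f_z(s)U(s,x,y)\,ds+O(z^{m/2}),\label{Bf}\\
2\pi B(z;x,y)&=B_\chi(z;x,y)+O(1)\qquad\text{for $\chi$ as in Lemma \ref{bessel}.}\label{Bchi}
\end{align}

\section{The Wave Group on the Link}\label{link}

Let $G^s$ be the Hamilton flow of $p(x,\xi)=|\xi|_h$ on $T^*X\setminus0$. By a \emph{base point} we mean a time $s_0\ge0$ together with unit covectors satisfying $(x_0,\xi_0)=G^{s_0}(y_0,\eta_0)$. We begin by constructing a generating function whose Hessian has a sign.

\begin{lemma}\label{generating}
Given a base point, there are coordinates $x=(x_1,x')\in\R\times\R^m$ centered at $x_0$, in which $\xi_0=e_1$, and a function $\psi(s,y,\xi)$ homogeneous of degree one in $\xi$, such that near the base point
\[
(x,\xi)=G^s(y,\eta)\iff x=\psi_\xi,\ \ \eta=\psi_y,\qquad\text{and}\qquad\psi_s=p(\psi_\xi,\xi).
\]
The coordinates and $\psi$ are analytic if $h$ is. Write $\psi(s,y,\omega)$ for the value at $\xi=(1,\omega)$. Then the following hold near $(s_0,y_0,0)$, for some $c>0$.
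\begin{enumerate}
\item[(a)] For $s>0$, the dimension of $\ker\psi_{\omega\omega}$ is the multiplicity with which the endpoints of the corresponding geodesic are conjugate.
\item[(b)] If $0<s_0\le\conj(X)$, then $\psi_{\omega\omega}\le-c(s_0-s)I$ for $s\le s_0$.
\item[(c)] If $s_0=0$, then $\psi(0,y,\xi)=y\cdot\xi$, and $\psi_{\omega\omega}\ge csI$ for $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with normal coordinates at $x_0$ in which $\xi_0=e_1$. The tangent space of $\Lambda_{s_0,y_0}=G^{s_0}(T^*_{y_0}X\setminus0)$ at $(x_0,\xi_0)$ is spanned by the radial vector and by the pairs $(\delta x',\delta\xi')=(J(s_0),J'(s_0))$, where $J$ is a normal Jacobi field with $J(0)=0$. These pairs form a Lagrangian subspace of $\R^m\times\R^m$. It therefore has the form
\[
\{(v,Sv+w):v\in E,\ w\in E^\perp\},
\]
with $E\subset\R^m$ a subspace and $S$ a symmetric map of $E$.

Replace $x_1$ by $x_1+\frac\gamma2|x'|^2$, where $\gamma>\|S\|$; if $E=0$, no change is needed. This replaces $\delta\xi'$ by $\delta\xi'-\gamma\,\delta x'=(S-\gamma)v+w$, so $\xi$ is now a coordinate system on $\Lambda_{s_0,y_0}$. By the implicit function theorem, $(s,y,\xi)$ are local coordinates on the set $\{(x,\xi)=G^s(y,\eta)\}$. On this set $\xi\,dx=\eta\,dy+p\,ds$. Hence $\psi=x\cdot\xi$ satisfies $d\psi=x\,d\xi+\eta\,dy+p\,ds$, as required.

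The kernel of $\psi_{\xi\xi}$ is the space of vertical vectors tangent to $\Lambda_{s,y}$. Its dimension is one more than the multiplicity of conjugacy, and it contains $\xi$. Restricting the quadratic form $\psi_{\xi\xi}$ to the complement $\{\delta\xi_1=0\}$ of $\xi$ gives (a).

Put $Q=-\psi_{\omega\omega}$. At the base point, $Q=(\gamma-S)^{-1}\oplus0\ge0$ on $E\oplus E^\perp$. We also have $p(x,e_1)=1+O(|x|^2)$ in our coordinates, so $p_x(0,e_1)=0$. Differentiating $\psi_s=p(\psi_\xi,\xi)$ twice in a direction $\theta\in\ker Q$, we find that at the base point
\begin{equation}\label{crossing}
-\langle\partial_sQ\,\theta,\theta\rangle=\langle p_{\xi'\xi'}\theta,\theta\rangle=|\theta|^2.
\end{equation}
If $s_0=0$, then $\psi(0,y,\xi)=y\cdot\xi$, so $Q$ vanishes identically at $s=0$, and (c) follows from \eqref{crossing}.

We turn to (b). At the base point $Q\ge0$, and $-\partial_sQ$ is positive definite on $\ker Q$. So for large $\mu$ we have $\mu Q-\partial_sQ\ge cI$ in a neighborhood of the base point. That is,
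\begin{equation}\label{Qmono}
\partial_s(e^{-\mu s}Q)\le-ce^{-\mu s}I.
\end{equation}
It follows that $Q(s_0-\delta,y_0,0)>0$ for a small $\delta\in(0,s_0)$, and therefore $Q(s_0-\delta,y,\omega)>0$ for all $(y,\omega)$ near $(y_0,0)$. By (a), $Q$ is invertible for $s_0-\delta\le s<s_0$, because $s_0\le\conj(X)$. It thus remains positive on this interval, and $Q(s_0,y,\omega)\ge0$. Integrating \eqref{Qmono} from $s$ to $s_0$ now gives (b).
\end{proof}

At the base point, $\psi=0$, $\psi_\omega=0$ and $\psi_s=1$. We can therefore define $\ell(x,y,\omega)$ near $(x_0,y_0,0)$ by
\begin{equation}\label{ell}
\psi(\ell,y,\omega)=x_1+x'\cdot\omega,\qquad\ell(x_0,y_0,0)=s_0.
\end{equation}
This function is analytic if $h$ is. For a unit vector $\theta\in\R^m$, we write $\partial_\theta=\theta\cdot\nabla_\omega$.

\begin{lemma}\label{phase}
Suppose that $\conj(X)\ge\pi$. If $0<s_0<\pi$, then $\ell(x_0,y_0,\cdot)$ has a nondegenerate critical point at $0$. If $s_0=0$ let $u=\ell$, and if $s_0=\pi$ let $u=\pi-\ell$. In these two cases there are a closed ball $\Omega$ centered at $0$ and constants $c_0,C_0>0$ such that, for all $(x,y)$ near $(x_0,y_0)$,
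\begin{enumerate}
\item[(C1)] the set $\{\omega\in\Omega:u>0\}$ is convex;
\item[(C2)] on this set, $\partial_\theta^2u\le-c_0u+C_0|\partial_\theta u|$ for every unit vector $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{ell} once shows that $\nabla_\omega\ell=0$ at the base point. Differentiating twice gives
\[
\psi_s\,\partial_\theta^2\ell=-(\partial_\theta^2\psi)(\ell,y,\omega)-\big(\psi_{ss}\partial_\theta\ell+2\partial_\theta\psi_s\big)\partial_\theta\ell.
\]
The first assertion now follows from Lemma \ref{generating}(a), and (C2) follows from (b) and (c).

Since $\psi_s>0$, the set in (C1) is $\{\psi(\pi,y,\omega)>x_1+x'\cdot\omega\}$ when $s_0=\pi$. It is convex because $\psi(\pi,y,\cdot)$ is concave by (b). When $s_0=0$ it is $\{y_1+y'\cdot\omega<x_1+x'\cdot\omega\}$, which is also convex.
\end{proof}

We use the following standard description of the wave group; see \cite[Theorem 1.1]{DG} and \cite[\S25.1, \S29.1]{Hor}. The kernel $U$ is a classical Lagrangian distribution of order $-\frac14$, with nowhere vanishing principal symbol, associated with
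\[
\{(s,-p(y,\eta);x,\xi;y,-\eta):(x,\xi)=G^s(y,\eta)\}.
\]
Microlocally near a base point, it therefore has the form
\begin{equation}\label{FIO}
\int_{\R^{m+1}}e^{i(x\cdot\xi-\psi(s,y,\xi))}a(s,x,y,\xi)\,d\xi,
\end{equation}
where $a$ is a classical symbol of order zero, elliptic at the base point. The construction consists of solving eikonal and transport equations. Consequently, if $h$ depends smoothly on a parameter, then so do the phases and symbols, and all symbol and remainder estimates are locally uniform in the parameter. The bound \eqref{weyl} is locally uniform as well.

Our upper bounds come from the following expansion.

\begin{proposition}\label{expansion}
Assign to each base point with $0\le s_0\le\pi$ an arbitrarily small neighborhood of $(x_0,y_0,0)$. For $z\ge16$, the kernel $B(z;x,y)$ is, up to a uniform error $O(z^{m/2})$, a finite sum of terms
\begin{equation}\label{term}
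\int_{\R^m}a(x,y,\omega)\,(D^kf_z)(\ell(x,y,\omega))\,d\omega,\qquad0\le k\le m.
\end{equation}
In each term, $\ell$ is the function \eqref{ell} of one such base point, and $a$ is smooth, independent of $z$, and compactly supported in the assigned neighborhood.
\end{proposition}

\begin{proof}
By compactness and a microlocal partition of unity, for $s$ near $[0,\pi]$ the kernel $U$ is a smooth function plus a finite sum of integrals \eqref{FIO} whose amplitudes have small conic supports. For $\xi=\xi_1(1,\omega)$, equation \eqref{ell} gives
\[
x\cdot\xi-\psi(s,y,\xi)=\xi_1\,e(s,x,y,\omega)\,(\ell-s)
\]
with $e$ smooth and positive. Setting $\rho=\xi_1e$ turns \eqref{FIO} into
\[
\int\!\!\int_0^\infty e^{i\rho(\ell-s)}\widetilde a(s,x,y,\omega,\rho)\,d\rho\,d\omega,
\]
where $\widetilde a$ is classical of order $m$ in $\rho$ and may be taken to vanish for small $\rho$.

Write $\widetilde a=\widetilde a|_{s=\ell}+(\ell-s)\widetilde a_1$ and integrate by parts in $\rho$ in the second term, which lowers its order by one. After $m+2$ such steps, the part that still depends on $s$ has order $-2$ and contributes a bounded function. The rest of the amplitude is independent of $s$ and equals $\sum_{k=0}^ma_k(x,y,\omega)\rho^k+O((1+\rho)^{-1})$. By Plancherel's theorem, the last term contributes a function that is bounded in $L^2(ds)$ uniformly in $x$ and $y$. Since $|f_z|\le1$, the contribution of \eqref{FIO} to the integral in \eqref{Bf} is
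\[
\sum_{k=0}^m\int a_k(x,y,\omega)\int_0^\infty e^{i\rho\ell}\rho^k\widehat f_z(\rho)\,d\rho\,d\omega+O(1).
\]
By the bound on $\widehat f_z(-\nu)$ in \eqref{bessel1}, the inner integral is $2\pi(D^kf_z)(\ell)+O(z^{k/2})$.
\end{proof}

For lower bounds we take a Fourier transform in $x$ instead. Fix a base point and a cutoff $\kappa$ with sufficiently small support, such that $0\le\kappa\le1$ and $\kappa(0)=1$. Stationary phase in \eqref{FIO} shows that, for $s$ near $s_0$ and $\xi$ in a conic neighborhood of $e_1$,
\begin{equation}\label{FT}
\int e^{-ix\cdot\xi}\kappa(x)U(s,x,y_0)\,dx=e^{-i\psi(s,y_0,\xi)}a(s,\xi).
\end{equation}
Here $a$ is classical of order zero, and its principal part satisfies $a_0(s_0,e_1)\neq0$. We denote by $T_\chi(z,\xi)$ the Fourier transform of $\kappa B_\chi(z;\cdot,y_0)$. For every $q\in C_c^\infty(\R^{m+1})$,
\begin{equation}\label{test}
\Big|\int q(\xi)T_\chi(z,\xi)\,d\xi\Big|\le\|\widehat q\,\|_{L^1}\|B_\chi(z)\|_\infty.
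\end{equation}
Note that $\|\widehat q\,\|_{L^1}$ is unchanged when $q$ is modulated or composed with an invertible affine map.

\section{Estimates on the Oscillatory Integrals}\label{oscillatory}

In this section we bound the terms \eqref{term} that come from $s_0=0$ and $s_0=\pi$.

\begin{proposition}\label{osc}
Let $\Omega\subset\R^m$ be a closed ball of diameter at most one, and let $O$ be a compact subset of a Euclidean space. Let $u(\alpha,\omega)$ and $a(\alpha,\omega)$ be smooth near $O\times\Omega$, with $-1\le u\le1$ and with $a=0$ near $O\times\partial\Omega$. Assume that \textup{(C1)} and \textup{(C2)} hold for all $\alpha\in O$. Then for $0\le k\le m$, $z\ge16$ and $\ve>0$,
\[
\sup_{\alpha\in O}\Big|\int_\Omega a\,(D^kf_z)(u)\,d\omega\Big|\le C_\ve z^{\frac m2+\ve}.
\]
If $m=1$, or if $u$ is real-analytic near $O\times\Omega$, one may take $\ve=0$.
\end{proposition}

\begin{proof}
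All implicit constants below are independent of $z$, $\alpha$ and $\theta$. By induction on $k$, for $u\le1$ we have $(D^kf_z)(u)=e^{-iz\cos u}b_k(u)$, where $b_k$ is supported in $u\ge z^{-1/2}$ and
\begin{equation}\label{bk}
|b_k^{(j)}(u)|\lesssim(zu)^ku^{-j}\le z^{\frac m2}(\sqrt z\,u)^mu^{-j}.
\end{equation}

Let $\omega_0$ be a point where $u(\alpha,\cdot)$ attains its maximum $u_0$ over $\Omega$, and put $\lambda=\sqrt z\,u_0$. We may assume $\lambda\ge1$, since the integrand vanishes otherwise. By \eqref{bk}, the region $|\omega-\omega_0|\le2/\lambda$ contributes $O(z^{m/2})$. Elsewhere we use polar coordinates $\omega=\omega_0+r\theta$. For fixed $\theta$ we write
\[
u(r)=u(\alpha,\omega_0+r\theta),\qquad v=-u',\qquad w=\sqrt z\,u,\qquad F=-z\cos u.
\]
By (C1), the set of $r\ge0$ with $\omega_0+r\theta\in\Omega$ and $u(r)>0$ is an interval $J\subset[0,1]$ containing $0$. It remains to show that
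\[
I=\int_Je^{iF}g\,dr,\qquad g(r)=z^{-\frac m2}\beta(\lambda r)\,r^{m-1}a\,b_k(u(r)),
\]
is $O(z^\ve)$, or $O(1)$ in the two special cases. The function $g$ is compactly supported in the interior of $J$.

\medskip
\noindent\emph{Step 1: Monotonicity.} We have $v(0)\ge0$ by maximality, and $v'\ge c_0u-C_0|v|$ on $J$ by (C2). In particular $v'>0$ at every zero of $v$, so $v>0$ on $J\setminus\{0\}$. Hence $u$ decreases, and $(e^{C_0r}v)'\ge c_0u$. This gives
\begin{equation}\label{quasi}
\sup_{[0,r]}v\lesssim v(r),\qquad ru(r)\le\int_0^ru\lesssim v(r),\qquad u_0-u(r)=\int_0^rv\lesssim rv(r).
\end{equation}
Therefore $rv\gtrsim r^2u+(u_0-u)\ge r^2u_0$. Distinguishing the cases $u\ge u_0/2$ and $u\le u_0/2$, we also get $ruv\gtrsim\min\{r^2u_0^2,u^2\}$. On the support of $g$ we have $r\ge1/\lambda$, and so
\begin{equation}\label{key}
1\le w\le\lambda,\qquad v\gtrsim z^{-\frac12},\qquad|F'|=zv\sin u\gtrsim zuv,\qquad\frac1{zruv}\lesssim\frac1{(\lambda r)^2}+\frac1{w^2}.
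\end{equation}

\medskip
\noindent\emph{Step 2: The case $m=1$.} Put $G=g/(z\sin u)$. One integration by parts gives
\[
|I|\le\int\frac{|G'|}v\,dr+\int|G|\,|(1/v)'|\,dr.
\]
By \eqref{bk}, $|G|\lesssim z^{-1/2}$ and $|G'|\lesssim z^{-1/2}(1+\lambda\mathbf 1_{\{r\le2/\lambda\}}+v/u)$. By \eqref{key}, the first integrand is $O(1+\lambda\mathbf 1_{\{r\le2/\lambda\}}+1/w)$, so the first integral is bounded. On $J\cap[1/\lambda,1]$, the function $1/v$ is $e^{C_0r}$ times a decreasing function of size $O(z^{1/2})$. Its total variation there is thus $O(z^{1/2})$, and the second integral is bounded as well.

\medskip
\noindent\emph{Step 3: Higher derivatives.} We claim that on the support of $g$,
\begin{equation}\label{symbol}
|v^{(j)}(r)|\lesssim(L/r)^j\,v(r),\qquad0\le j\le m,
\end{equation}
where $L=1$ if $u$ is analytic, and $L=z^{1/(2N)}$ with any $N>m$ in general. Let $M_j=\sup_{[0,r]}|v^{(j)}|$, so that $M_0\lesssim v(r)$ by \eqref{quasi}. We use the elementary interpolation inequality
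\begin{equation}\label{interp}
M_j\le C_N\,\delta^{-j}(M_0+\delta^NM_N),\qquad0\le j\le N,\quad0<\delta\le r.
\end{equation}
In the smooth case, take $\delta=r/L$. Then $\delta^NM_N\lesssim z^{-1/2}\lesssim v(r)$, which proves \eqref{symbol}.

In the analytic case, regard $u_j=\partial_\theta^{j+1}u$, $j\ge0$, as analytic functions of $(\alpha,\omega,\theta)$ near the compact set $O\times\Omega\times S^{m-1}$. The ring of analytic germs at a point is Noetherian. So each point has a neighborhood on which $u_N=\sum_{j<N}c_ju_j$ for some $N$ and some analytic functions $c_j$. Applying $\partial_\theta$ gives such a relation for every larger $N$. By compactness, there is a single $N>m$ such that $|u_N|\le C\sum_{j<N}|u_j|$ on the whole set. Together with \eqref{interp}, this yields
\[
M_N\le C'(\delta^{-N}M_0+\delta M_N),\qquad0<\delta\le r,
\]
for some $C'\ge1$. With $\delta=r/(2C')$ we get $\delta^NM_N\lesssim M_0$, and \eqref{symbol} follows from \eqref{interp}.

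\medskip
\noindent\emph{Step 4: Integration by parts.} Let $\sigma=L/r+v/u$, and note that $\sigma\ge1$. By \eqref{symbol}, we have $|u^{(j)}|\lesssim\sigma^ju$ and $|v^{(j)}|\lesssim\sigma^jv$ for $j\le m$ on the support of $g$. With \eqref{bk} and \eqref{key}, this gives
\[
|g^{(j)}|\lesssim\sigma^jw^mr^{m-1},\qquad|(1/F')^{(j)}|\lesssim\frac{\sigma^j}{|F'|},\qquad\frac\sigma{|F'|}\lesssim L\Big(\frac1{(\lambda r)^2}+\frac1{w^2}\Big).
\]
We integrate by parts $m$ times and use $1\le w\le\lambda$ to obtain
\[
|I|\lesssim L^m\int_{\supp g}\big((\lambda r)^{-2m}+w^{-2m}\big)w^mr^{m-1}\,dr
\le L^m\int_{1/\lambda}^1\big(\lambda^{-m}r^{-m-1}+1\big)\,dr\lesssim L^m.
\]
Since $N$ is arbitrary in the smooth case, the proof is complete.
\end{proof}

\section{Dispersive estimates}\label{dispersive}

\begin{proof}[Proof of Theorem \ref{upper}]
The range $z\le16$ is covered by \eqref{small}. For $z\ge16$ we apply Proposition \ref{expansion}, with neighborhoods small enough for the arguments below, and bound each term \eqref{term}.

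If $0<s_0<\pi$, then $\ell$ stays in a compact subset of $(0,\pi)$. There $(D^kf_z)(\ell)$ is $z^ke^{-iz\cos\ell}$ times a function that is bounded with all its derivatives. By Lemma \ref{phase}, $\cos\ell$ has a nondegenerate critical point in $\omega$ at the base point. Stationary phase with parameters bounds the term by $Cz^{k-m/2}\le Cz^{m/2}$.

If $s_0=0$, then Lemma \ref{phase} allows us to apply Proposition \ref{osc} with $u=\ell$ and $\alpha=(x,y)$. If $s_0=\pi$, we do the same with $u=\pi-\ell$, using the identity $(D^kf_z)(\pi-u)=\overline{(D^kf_z)(u)}$. Thus $\|B(z)\|_\infty\le C_\ve z^{m/2+\ve}$, with $\ve=0$ if $m=1$ or $h$ is analytic.
\end{proof}

Concavity also produces the exponent $\frac14$ in the lower bound.

\begin{proof}[Proof of \eqref{lower_eqn}]
Let $R=\conj(X)<\pi$; by compactness, this length is attained. Choose a base point with $s_0=R$ whose endpoints are conjugate with multiplicity $k$. By Lemma \ref{generating}, the function $\psi(R,y_0,\cdot)$ is concave near $0$, it vanishes at $0$ together with its gradient, and its Hessian at $0$ has a $k$-dimensional kernel. Write $\omega=(\omega^{(1)},\omega^{(2)})\in\R^k\times\R^{m-k}$, with $\omega^{(1)}$ in this kernel. Since $\psi(R,y_0,\cdot)\le0$, its Taylor series has no cubic terms in $\omega^{(1)}$ alone. Hence $|\psi(R,y_0,\omega)|\lesssim|\omega^{(1)}|^4+|\omega^{(2)}|^2$, and $\ell(\omega)=\ell(x_0,y_0,\omega)$ satisfies
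\begin{equation}\label{flat}
|\ell(\omega)-R|\lesssim|\omega^{(1)}|^4+|\omega^{(2)}|^2.
\end{equation}

Suppose, contrary to \eqref{lower_eqn}, that $\|B(z)\|_\infty=o(z^{m/2+k/4})$. We first localize in $s$. Take $\chi$ as in Lemma \ref{bessel}, supported very close to $[0,\pi]$. Take $g\in C_c^\infty(\R)$ supported very close to $\cos R$, with $g(\cos R)=1$. Then $\chi_1(s)=\chi(s)g(\cos s)$ is supported near $R$, and
\[
B_{\chi_1}(z)=\frac1{2\pi}\int\widehat g(\zeta)B_\chi(z-\zeta)\,d\zeta.
\]
We use \eqref{Bchi} for $|\zeta|\le z/2$ and the polynomial bound on $B_\chi$ elsewhere. This gives
\begin{equation}\label{littleo}
\|B_{\chi_1}(z)\|_\infty=o(z^{\frac m2+\frac k4}).
\end{equation}

Choose $q_0\in C_c^\infty(\R^+)$ with $q_0(\sin R)=1$, a nonzero function $q_1\ge0$ in $C_c^\infty(\R^m)$, and a small $\delta>0$. For $\xi=z\rho(1,\omega)$, set
\[
q(\xi)=q_0(\rho)\,q_{1,z}(\omega),\qquad q_{1,z}(\omega)=q_1\big(\delta^{-1}z^{\frac14}\omega^{(1)},\ \delta^{-1}z^{\frac12}\omega^{(2)}\big).
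\]
This is a fixed test function composed with a linear map, so $\|\widehat q\,\|_{L^1}$ does not depend on $z$. By \eqref{FT},
\[
\int qT_{\chi_1}\,d\xi=z^{m+1}\iiint e^{-iz(\cos s+\rho\psi(s,y_0,\omega))}\chi_1(s)\,a(s,\xi)\,q_0(\rho)\rho^mq_{1,z}(\omega)\,ds\,d\rho\,d\omega.
\]
In the variables $(s,\rho)$, the phase has the single critical point $s=\ell(\omega)$, $\rho=\sin s/\psi_s$, and the Hessian determinant there is $-\psi_s^2\ne0$. Since $\omega\to0$ on the support of $q_{1,z}$, stationary phase gives
\[
\int qT_{\chi_1}\,d\xi=z^m\int e^{-iz\cos\ell(\omega)}\,(c+o(1))\,q_{1,z}(\omega)\,d\omega,\qquad c\neq0.
\]
If $\delta$ is small, then \eqref{flat} shows that $z|\cos\ell(\omega)-\cos R|\le\frac12$ on the support. The right side therefore has modulus at least a positive multiple of $z^{m-k/4-(m-k)/2}=z^{m/2+k/4}$. This contradicts \eqref{test} and \eqref{littleo}.
\end{proof}

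The remaining statement of Theorem \ref{lower} is proved in Appendix \ref{app:beams}.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii). Theorem \ref{lower} shows that (ii) implies (iii), and Theorem \ref{upper} shows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
The scalar curvature of $C(X)$ is $r^{-2}(\mathrm{Scal}_h-(n-1)(n-2))$. A theorem of Green \cite{Green} states that a closed $(n-1)$-manifold with average scalar curvature at least $(n-1)(n-2)$ has conjugate radius at most $\pi$, with equality only if it has constant curvature one. So if $C(X)$ is not flat, then $\conj(X)<\pi$ and Theorem \ref{lower} applies. If $C(X)$ is flat, then $X$ has constant curvature one. It is then analytic with $\conj(X)=\pi$, and Theorem \ref{main} applies.
\end{proof}

\section{Smooth links at the threshold}\label{smooth}

In this section we prove Theorem \ref{counter}, so $m\ge2$, $A=0$ and $V_0=0$. On $X=(\R/2\pi\Z)\times S^m$, with points $(\sigma,v)$ and $v=(v_0,v')\in\R\times\R^m$, consider the metrics
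\[
h_f=f(v)^2d\sigma^2+g_{S^m},\qquad0<f\in C^\infty(S^m).
\]
We extend functions on $S^m$ to $\R^{m+1}$ so that they are positively homogeneous of degree one.

The curvature operator of $h_f$ is block diagonal. It is the identity on $\Lambda^2TS^m$ and is $-\nabla^2f/f$ on $TS^m\wedge\partial_\sigma$. Thus the sectional curvature is at most one when $\nabla^2f+fg_{S^m}\ge0$, that is, when the extension of $f$ is convex. In that case $\conj(X)\ge\pi$ by the Rauch comparison theorem. Equality holds because the unit spheres $\{\sigma\}\times S^m$ are totally geodesic.

Let $\mathcal K$ be the set of nonnegative, convex, homogeneous functions on $\R^{m+1}$ that vanish near the pole $e_0=(1,0)$. Let $\mathcal K^\infty$ consist of those that are smooth on $S^m$. Averaging over rotations close to the identity shows that every element of $\mathcal K$ is a uniform limit on $S^m$ of elements of $\mathcal K^\infty$. Put
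\[
\mathcal F_0=\{f=v_0+\phi:\ \phi\in\mathcal K^\infty,\ f\ge\tfrac14\text{ on }S^m\},
\]
and let $\mathcal F$ be the closure of $\mathcal F_0$ in $C^\infty(S^m)$. Smoothing $\phi=(\frac12|v|-v_0)_+$ shows that $\mathcal F_0$ is nonempty. Every $f\in\mathcal F$ gives a metric with curvature at most one and conjugate radius $\pi$.

For $f\in\mathcal F_0$, the map $(\sigma,v)\mapsto(v_0e^{i\sigma},v')$ is an isometry from a neighborhood of the circle $\{v=e_0\}$ onto a neighborhood of a great circle in $S^{m+1}\subset\C\times\R^m$. We perturb the metric inside this neighborhood. Let $B_f$ be the kernel $B$ for $h_f$, and set
\[
\mathcal M(f)=\sup_{z\ge1}z^{-\frac m2}\|B_f(z)\|_\infty\in[0,\infty].
\]

\begin{lemma}\label{limit}
Suppose that $\mathcal M$ is bounded on a neighborhood in $\mathcal F$ of some $f\in\mathcal F_0$. Then there are an open cone $\Gamma\ni e_1$ in $\R^{m+1}$, a continuous function $a_0$ on $\Gamma$, homogeneous of degree zero with $a_0(e_1)\neq0$, and a constant $C$, such that
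\begin{equation}\label{limit_eqn}
\Big|\int a_0(\eta)\,e^{i(\frac12|\eta|^2+W_\phi(\eta))}q(\eta)\,d\eta\Big|\le C\|\widehat q\,\|_{L^1},\qquad W_\phi(\eta)=\int_0^\pi\phi(\eta_1,-\eta'\sin\sigma)\,d\sigma,
\end{equation}
for all $\phi\in\mathcal K$ and all $q\in C_c^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
Take the base point with $s_0=\pi$, $y_0=(0,e_0)$, $x_0=(\pi,e_0)$ and $\xi_0=d\sigma$. All nearby $h_f$-geodesics from $y_0$ reach $x_0$ at time $\pi$. So in Lemma \ref{generating} we have $E=0$, and we may use normal coordinates with $\partial_{x_1}=\partial_\sigma$ and $\partial_{x'}=\partial_{v'}$ at $x_0$.

Fix $\chi$ as in Lemma \ref{bessel}. For $s\in\supp\chi$, the covector $G^{-s}(x_0,\xi_0)$ lies over $y_0$ only when $s=\pi$. We can therefore choose $\kappa$ and $\Gamma$, depending only on $f$, so that for $\xi\in\Gamma$ the left side of \eqref{FT} has the stated form for $s$ near $\pi$ and is rapidly decreasing for the other $s\in\supp\chi$. We also take $\Gamma$ so narrow that the geodesics through $(x_0,\xi)$, $\xi\in\Gamma$, stay in the region where $f=v_0$.

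It suffices to prove \eqref{limit_eqn} for $\phi\in\mathcal K^\infty$, since the inequality is preserved under uniform limits in $\phi$. For such $\phi$ and $\ve\ge0$, we have $f+\ve\phi\in\mathcal F_0$. Let $p_\ve$, $\psi_\ve$ and $T_{\chi,\ve}$ refer to $h_{f+\ve\phi}$, in the same coordinates and with $y=y_0$. The preceding description of \eqref{FT} remains valid, uniformly, for small $\ve$. For $\eta\in\Gamma$ we have $\psi_0(\pi,\eta)=0$ and $\partial_s\psi_0(\pi,\eta)=|\eta|$. We claim that
\begin{equation}\label{variation}
\partial_\ve\psi_\ve(\pi,\eta)\big|_{\ve=0}=-W_\phi(\eta).
\end{equation}

To see this, let $(x_\ve(s),\xi_\ve(s))$ be the orbit of $p_\ve$ that starts over $y_0$ and has $\xi_\ve(\pi)=\eta$. Then $\psi_\ve(\pi,\eta)=\eta\cdot x_\ve(\pi)$. Hamilton's equations and Euler's identity give
\[
\frac d{ds}\langle\xi_\ve,\partial_\ve x_\ve\rangle=(\partial_\ve p_\ve)(x_\ve,\xi_\ve).
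\]
So the left side of \eqref{variation} is the integral of $\partial_\ve p_\ve|_{\ve=0}$ over the unperturbed orbit. Along this orbit $\xi_\sigma=\eta_1$ is constant. Since $p_\ve^2=(f+\ve\phi)^{-2}\xi_\sigma^2+|\xi_v|^2$, we have
\[
\partial_\ve p_\ve\big|_{\ve=0}=-\frac{\phi\,\xi_\sigma^2}{f^3p_0}=-\eta_1\frac{\phi(v)}{v_0}\frac{d\sigma}{ds}.
\]
The orbit is the great circle $(v_0e^{i\sigma},v')=(\cos s+i\frac{\eta_1}{|\eta|}\sin s,\,-\frac{\eta'}{|\eta|}\sin s)$, on which $v'/v_0=-(\eta'/\eta_1)\sin\sigma$. As $\sigma$ runs from $0$ to $\pi$, the claim follows from the homogeneity of $\phi$.

Now take $z=\ve^{-2}$ and $\eta\in\supp q$. Up to a rapidly decreasing error, $T_{\chi,\ve}(z,\eta/\ve)$ is an integral over $s=\pi-\tau$ near $\pi$, with phase $-z$ times
\[
\cos s+\ve\psi_\ve(s,\eta)=-1+\tfrac12\tau^2-\ve\tau|\eta|-\ve^2W_\phi(\eta)+O\big((|\tau|+\ve)^3\big).
\]
This function has a nondegenerate critical point $\tau=\ve|\eta|+O(\ve^2)$, with critical value $-1-\ve^2(\frac12|\eta|^2+W_\phi(\eta))+O(\ve^3)$. By stationary phase, uniformly on $\supp q$,
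\[
T_{\chi,\ve}(z,\eta/\ve)=\sqrt{2\pi}\,\ve\,e^{iz-i\pi/4}\Big(a_0(\eta)e^{i(\frac12|\eta|^2+W_\phi(\eta))}+o(1)\Big).
\]
Here $a_0(\eta)=a_0(\pi,\eta)$ is the principal symbol in \eqref{FT} for the unperturbed metric $h_f$, so it does not depend on $\phi$.

Let $M$ bound $\mathcal M$ near $f$. For small $\ve$, \eqref{test} and \eqref{Bchi} give
\[
\Big|\int q(\eta)T_{\chi,\ve}(z,\eta/\ve)\,d\eta\Big|\le\ve^{m+1}\big(2\pi M\ve^{-m}+O(1)\big)\|\widehat q\,\|_{L^1}.
\]
Dividing by $\ve$ and letting $\ve\to0$, we obtain \eqref{limit_eqn} with $C=\sqrt{2\pi}M$.
\end{proof}

To contradict \eqref{limit_eqn}, we build a convex phase in the plane with many circular edges, whose diffracted contributions add constructively. For $\rho>0$ let
\[
\Theta_\rho(r)=\int_0^\pi(r\sin\sigma-\rho)_+\,d\sigma,\qquad\text{so that}\qquad\Theta_\rho'(r)=2(1-\rho^2/r^2)_+^{1/2}.
\]

\begin{lemma}\label{zone}
For each finite sum $F(r)=\frac12r^2+\sum_j\tau_j\Theta_{\rho_j}(r)$ with $\tau_j,\rho_j>0$, the limit
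\[
\mathcal I(F)=\lim_{R\to\infty}\int_0^\infty e^{iF(r)}(1-\beta(r/R))\,r\,dr
\]
exists. These limits form an unbounded set.
\end{lemma}

\begin{proof}
As $r\to\infty$, we have $r/F'=1+O(r^{-1})$ and $(r/F')'=O(r^{-2})$. One integration by parts therefore gives
\begin{equation}\label{edge}
S(\rho):=\int_0^\rho e^{iF}r\,dr=c-ie^{iF(\rho)}+O(\rho^{-1})
\end{equation}
for a constant $c$. The integral in the statement equals $\int S(r)R^{-1}\beta'(r/R)\,dr$. Another integration by parts shows that the contribution of $e^{iF}$ to it tends to zero. Hence $\mathcal I(F)=c$.

By \eqref{edge}, we can choose $\rho>\max_j\rho_j$ with $-ie^{iF(\rho)}=1$ and $\Re S(\rho)\ge\Re\mathcal I(F)+\frac34$. Let $F_\tau=F+\tau\Theta_\rho$. We claim that $\mathcal I(F_\tau)\to S(\rho)$ as $\tau\to\infty$.

On $[0,\rho]$ we have $F_\tau=F$. We split the rest of the integral using $\beta(r/2\rho)$. The part supported in $[\rho,4\rho]$ tends to zero by the Riemann--Lebesgue lemma, with $\Theta_\rho$ as the variable of integration. For $r\ge2\rho$ we have $F_\tau'\ge r+\tau$ and $|F_\tau^{(j+1)}|\le C_jr^{-j}F_\tau'$, with constants independent of $\tau$. Two integrations by parts bound the other part, uniformly in $R$, by $C\int_{2\rho}^\infty r^{-1}(r+\tau)^{-2}dr$, which also tends to zero.

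This proves the claim, so $\Re\mathcal I(F_\tau)\ge\Re\mathcal I(F)+\frac12$ for large $\tau$. The function $F_\tau$ has the same form as $F$, and the step can be repeated indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We first check that $\mathcal M$ is lower semicontinuous on $\mathcal F$. Conjugation by $f^{1/2}$ turns $P$ into an operator on a fixed $L^2$ space, with core $C^\infty(X)$, whose coefficients depend continuously on $f$. This operator is continuous in $f$ in the strong resolvent sense. So for fixed $z$, the pairing of $B_f(z)$ with two smooth functions is continuous in $f$. After dividing by $z^{m/2}$ and by the $L^1$ norms of these functions, we see that $\mathcal M$ is a supremum of continuous functions of $f$.

Suppose that $\mathcal M(f)<\infty$ for every $f\in\mathcal F$. Since $\mathcal F$ is a complete metric space, Baire's theorem shows that $\mathcal M$ is bounded on a nonempty open subset. This subset meets $\mathcal F_0$, so \eqref{limit_eqn} holds.

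Write $\eta=(\eta_1,\zeta,\zeta')\in\R\times\R^2\times\R^{m-2}$, and fix $q_0\in C_c^\infty(\R^{m-1})$ with integral one. Given $F$ as in Lemma \ref{zone} and $R,L>0$, take
\begin{align*}
\phi(v)&=\sum_j\tau_j\Big(\sqrt{v_1^2+v_2^2}-\frac{\rho_j}Lv_0\Big)_+,\\
q(\eta)&=q_0(\eta_1-L,\zeta')\,e^{-\frac i2(\eta_1^2+|\zeta'|^2)}\big(1-\beta(|\zeta|/R)\big).
\end{align*}
Then $\phi\in\mathcal K$, and $\|\widehat q\,\|_{L^1}$ is independent of $L$ and $R$. For fixed $R$ and large $L$, the support of $q$ lies in $\Gamma$. As $L\to\infty$, uniformly on this support,
\[
a_0(\eta)-a_0(e_1)\to0,\qquad W_\phi(\eta)-\sum_j\tau_j\Theta_{\rho_j}(|\zeta|)\to0.
\]
Letting $L\to\infty$ and then $R\to\infty$ in \eqref{limit_eqn}, we find that $2\pi|a_0(e_1)|\,|\mathcal I(F)|$ is bounded independently of $F$. This contradicts Lemma \ref{zone}. Hence $\mathcal M(f)=\infty$ for some $f\in\mathcal F$, and $h_f$ is the required metric.
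\end{proof}

\appendix

\section{Failure of $L^{p'}\to L^p$ estimates below the threshold}\label{app:beams}

Here we complete the proof of Theorem \ref{lower}. Let $R=\conj(X)<\pi$, and let $r(t)e^{is(t)}$, $0\le t\le1$, be the straight segment from $1$ to $e^{iR}$ in $\C$, traversed at constant speed. For every unit speed geodesic $c$ of $X$, the curve $(r(t),c(s(t)))$ is a geodesic of $C(X)$. Varying $c$, we see that $C(X)$ contains a geodesic $\gamma:[0,1]\to C(X)$ whose endpoints are conjugate.

We use the standard Gaussian beam construction along $\gamma$; see \cite{Ralston,PU}. For $\mu>0$, let $Y(t)$ be the matrix solution of the Jacobi equation, in a parallel orthonormal frame, with $Y(0)=I$ and $Y'(0)=i\mu I$. Then $Y(t)$ is invertible, and $Z=Y'Y^{-1}$ is symmetric with $\Im Z=\mu(YY^*)^{-1}$. The construction provides smooth functions
\[
u_\hbar(t)=\hbar^{-\frac n4}a(t,\cdot)\,e^{i\Psi(t,\cdot)/\hbar},\qquad0\le t\le1,
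\]
supported near $\gamma(t)$, with the following properties. The function $\Im\Psi(t,\cdot)$ is comparable to the squared distance from $\gamma(t)$, and its Hessian there is $\Im Z(t)$. As $\hbar\to0$, we have $\|u_\hbar(0)\|_{L^2}\to1$ and $(i\hbar\partial_t-\frac12\hbar^2H)u_\hbar=O_{L^2}(\hbar^{3/2})$. The potentials affect only the amplitude $a$.

The beam stays away from the tip, so Duhamel's formula applies. It gives $\|u_\hbar(1)\|_{L^2}\to1$ and $\langle e^{-i\hbar H/2}u_\hbar(0),u_\hbar(1)\rangle\to1$. Put $\vartheta=\frac12-\frac1p>0$. Evaluating the Gaussian integrals, we find for $t=0,1$ that
\[
\|u_\hbar(t)\|_{L^{p'}}=(c_{n,p}+o(1))\big(\hbar^n/\det\Im Z(t)\big)^{\vartheta/2}.
\]

Suppose that $e^{-itH}:L^{p'}\to L^p$ is bounded for one $t\ne0$. By scaling and duality, $\|e^{-i\hbar H/2}\|_{L^{p'}\to L^p}\le C\hbar^{-n\vartheta}$. Letting $\hbar\to0$, we obtain
\[
1\le C\big(\det\Im Z(0)\,\det\Im Z(1)\big)^{-\vartheta/2}=C\,|\det(Y(1)/\mu)|^{\vartheta},
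\]
with $C$ independent of $\mu$. As $\mu\to\infty$, the matrix $Y(1)/\mu$ tends to $iY_0(1)$, where $Y_0$ solves the Jacobi equation with $Y_0(0)=0$ and $Y_0'(0)=I$. This limit is singular because the endpoints of $\gamma$ are conjugate, and we have a contradiction. \qed

\section{Dispersive estimates for the wave equation}\label{app:wave}

We deduce Corollary \ref{wave} from \eqref{disp} by a known subordination argument; compare \cite{DPR}. By scaling and taking adjoints, we may assume $\lambda=1$ and $t\ge0$.

For $g_1,g_2\in L^1\cap L^2$, the function $\zeta^{n/2}\langle e^{-\zeta H}g_1,g_2\rangle$ is holomorphic and polynomially bounded in $\Re\zeta>0$. On the imaginary axis it is bounded by $C\|g_1\|_{L^1}\|g_2\|_{L^1}$. The Phragm\'en--Lindel\"of principle gives $\|e^{-\tau H}\|_{L^1\to L^\infty}\le C\tau^{-n/2}$ for $\tau>0$. Hence $(1+H)^{-n/2}$ maps $L^1$ to $L^2$, and
\begin{equation}\label{bern}
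\|g(H)\|_{L^1\to L^\infty}\le C\sup_{\mu\ge0}(1+\mu)^n|g(\mu)|.
\end{equation}
This settles the case $t\le1$.

For $t\ge1$, write $\varphi(\sqrt\mu)e^{-it\sqrt\mu}=\int k_t(\tau)e^{-i\tau\mu}\,d\tau$ by Fourier inversion. Van der Corput's lemma gives $|k_t|\le Ct^{-1/2}$. Outside an interval $t/C\le\tau\le Ct$, integration by parts shows that $k_t$ and all its derivatives are $O((t+|\tau|)^{-N})$. We split $k_t$ using a smooth cutoff in $\tau/t$ that is compactly supported in $\R^+$ and equals one on $[1/C,C]$. By \eqref{disp}, the part with $\tau\sim t$ has norm $O(t^{1/2-n/2})$ from $L^1$ to $L^\infty$. The other part is a function of $H$ bounded by $C_Nt^{-N}(1+\mu)^{-N}$, so its norm is $O(t^{-N})$ by \eqref{bern}. \qed

\end{document}
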